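\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,cite}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\rec}{\mathrm{rec}}

\begin{document}

\title[Link products of quantum channels with memory]{Discrimination and Fidelity of Link Products of Quantum Channels with Memory}
\author{Claude}
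\date{Autonomous unpublished manuscript}

\begin{abstract}
The fidelity between the $n$-fold self-links of two distinct quantum channels tends to zero when no system passes along the link. In this paper, we treat links that carry an arbitrary finite-dimensional quantum memory, with no ergodicity or positivity assumption. We show that the fidelity either vanishes after a bounded number of links, or lies between two decaying exponentials, or converges to a positive limit with error $O(1/n)$. The limit is positive if and only if an explicit space of matrices contains a nonzero positive semidefinite element, and the three cases can be told apart in polynomial time. This extends theorems of Chen, Kiefer and Sistla from hidden Markov chains to quantum channels. The results hold for every stationary tester with finite memory, whereas the corresponding question for unrestricted adaptive testers is undecidable.
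\end{abstract}
\maketitle

\section{Introduction}

A device that is used many times seldom forgets its earlier uses. Such a device is described by a quantum channel that acts on an input and on an internal memory \cite{KW}. Its consecutive uses form a quantum network, in which each copy of the channel hands the memory to the next. The operation that joins the copies is the link product \cite{CDP}.

Lei, Cao, Kumar and Wu \cite{LCKW} constructed Stinespring dilations of link products and studied the fidelity $\mathcal F$ between the normalized Choi operators of $n$-fold self-links. Their discrimination theorem \cite[Theorem 3.4]{LCKW} states that $\mathcal F(\cM^{\star n},\cN^{\star n})\to0$ whenever $\cM\ne\cN$. In their setting no system passes along the link, so $\cM^{\star n}=\cM^{\otimes n}$ and the fidelity is an $n$th power. Once the link carries a memory, the fidelity is no longer multiplicative, and $\cM\neq\cN$ is neither necessary nor sufficient for a zero limit.

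Discrimination without memory is well developed. The error exponent for states is the quantum Chernoff bound \cite{Aud,NS}, and perfect discrimination of channels has been characterized for adaptive \cite{DFY} and for parallel schemes \cite{BLK}. With memory, the Choi operators are finitely correlated states \cite{FNW}, in general not stationary. Error exponents for correlated states are known under a factorization hypothesis \cite{HMO}, and without further hypotheses the error can decay faster than every exponential \cite{BMMZ}. Irreducible chains with isometric dynamics are analysed in \cite{GKG}. Equality of two sequential quantum circuits can be tested in polynomial time \cite{WLY}, and testers with bounded memory are studied at finite horizon in \cite{ZB}.

The closest earlier results are classical. Chen and Kiefer \cite{CK} decide in polynomial time whether two hidden Markov chains are at total variation distance one. Kiefer and Sistla \cite{KS} show that the discrimination error then decays exponentially. These proofs condition on the observed word, and the algorithm runs through pairs of hidden states. Quantum outputs supply no observed word, and a quantum memory has a continuum of pure states. To our knowledge, neither exponential decay nor decidability was known for general quantum channels with memory.

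In this paper, we settle both questions. Theorem \ref{tri} shows that the fidelity of two self-linked channels has one of three behaviours, with explicit bounds. Theorem \ref{crit} gives a necessary and sufficient condition for a zero limit. Theorem \ref{alg} determines in polynomial time which of the three behaviours occurs. Section \ref{testers} discusses other testers. From \cite{CK,KS} we take the guiding idea that two chains which cannot be separated must become nearly equivalent on a window of fixed length. In place of conditioning, we use a rescaling that comes from Alberti's theorem, and a lemma that turns trace-norm estimates into estimates on a single vector.

\section{Stinespring dilation of link products with memory}

\subsection{Preliminaries and Notation}

All systems are finite dimensional. We write $\cL(\cH)$ for the operators on $\cH$, $I$ for an identity operator, $\cI$ for an identity map, and $\|\cdot\|_p$ for the Schatten norms. The space $\cL(\cH)$ has the inner product $(x|y)=\Tr x^\dagger y$. A star denotes the adjoint for this inner product, and $|x)(y|$ is the map $z\mapsto(y|z)\,x$.

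The fidelity of positive semidefinite operators is $F(\rho,\sigma)=\|\sqrt\rho\sqrt\sigma\|_1$. It does not decrease under partial traces. We use three standard facts, all proved in \cite[Chapter 3]{Wat}.
\begin{itemize}
\item[(F1)] (Uhlmann's theorem) If $u,v\in\mathcal X\otimes\mathcal Y$ purify operators $\rho,\sigma$ on $\mathcal X$, then $F(\rho,\sigma)=\|\Tr_{\mathcal X}|u\rangle\langle v|\|_1$.
\item[(F2)] (Alberti's theorem) $F(\rho,\sigma)=\frac12\inf_{Y>0}(\Tr\rho Y+\Tr\sigma Y^{-1})$.
\item[(F3)] (Fuchs--van de Graaf inequalities) If $\Tr\rho=\Tr\sigma=\tau$, then
\[
\tau-F(\rho,\sigma)\le\tfrac12\|\rho-\sigma\|_1\le\sqrt{\tau^2-F(\rho,\sigma)^2}.
\]
\end{itemize}
By (F3), the least error probability in discriminating two equiprobable states of fidelity $F$ lies between $F^2/4$ and $F/2$.

Put $q(X)=\Tr|X|^{1/2}$. This function is subadditive by Rotfel'd's inequality \cite{Bha,McC}. It is monotone on positive semidefinite operators, it does not increase on passing to a block of a matrix, and $q(X^\dagger X)=\|X\|_1$. For states $\rho,\sigma$, H\"older's inequality for Schatten quasi-norms \cite{McC} gives
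\begin{equation}\label{holder}
q(\sigma\rho)^2=\|\sigma\rho\|_{1/2}\le\|\sqrt\sigma\|_2\,\|\sqrt\sigma\sqrt\rho\|_1\,\|\sqrt\rho\|_2=F(\rho,\sigma).
\end{equation}

\subsection{Self-links with memory}

Consider two quantum channels
\[
\cM:\cL(\cH_0\otimes\cH_M)\to\cL(\cH_1\otimes\cH_M),\qquad
\cN:\cL(\cH_0\otimes\cH_N)\to\cL(\cH_1\otimes\cH_N),
\]
with initial memory states $\mu$ on $\cH_M$ and $\nu$ on $\cH_N$. The channel $\cM^{\star n}$ from $\cH_0^{\otimes n}$ to $\cH_1^{\otimes n}$ is obtained by linking $n$ copies of $\cM$ along $\cH_M$, feeding in $\mu$, and discarding the final memory. We define $\cN^{\star n}$ in the same way. Let $\rho_n$ and $\sigma_n$ be their Choi operators, normalized to trace one. We study
\[
F_n=\mathcal F(\cM^{\star n},\cN^{\star n})=F(\rho_n,\sigma_n).
\]
The case treated in \cite{LCKW} is $\dim\cH_M=\dim\cH_N=1$.

Set $\cK=\cH_1\otimes\cH_0$, $\cH=\cH_M\oplus\cH_N$, $D=\dim\cH$ and $\ell=D^2$. Let $\Phi$ be the maximally entangled state on $\cH_0\otimes\cH_0$. Up to the order of tensor factors, the formula
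\[
\cG(X)=(\cI\otimes\cM)(\Phi\otimes X_M)\oplus(\cI\otimes\cN)(\Phi\otimes X_N)
\]
defines a channel $\cG:\cL(\cH)\to\cL(\cK\otimes\cH)$, where $X_M,X_N$ are the diagonal blocks of $X$. Put
\[
\cG_0=\cI,\qquad \cG_{n+1}=(\cI\otimes\cG)\circ\cG_n,\qquad \Lambda_n=\Tr_{\cH}\circ\,\cG_n .
\]
Then $\rho_n=\Lambda_n(\mu)$ and $\sigma_n=\Lambda_n(\nu)$. Our proofs use only that $\cG$ is a channel and that $\mu,\nu$ are states on $\cH$.

The operator $\Lambda_n(X)$ is a partial trace of $\Lambda_{n+1}(X)$. Hence $F_n$ decreases from $F_0=1$ to a limit $F_\infty$, and $\|\Lambda_n(X)\|_1$ is nondecreasing in $n$.

Fix an orthonormal basis of $\cK$. For words $\bi,\bj$ of length $n$ in this basis, let $A_{\bi\bj}(X)=\langle\bi|\cG_n(X)|\bj\rangle\in\cL(\cH)$. Then $A_{\bi\bj}=A_{i_nj_n}\cdots A_{i_1j_1}$, and
\begin{equation}\label{block}
\langle\bi|\Lambda_{n+m}(X)|\bj\rangle=\Lambda_m(A_{\bi\bj}X).
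\end{equation}
The next lemma is the usual dimension argument from equivalence checking \cite{Tze,WLY}.

\begin{lem}\label{stab}
We have $\ker\Lambda_\ell=\bigcap_n\ker\Lambda_n$, and every $A_{ij}$ maps this space into itself.
\end{lem}
\begin{proof}
The kernels decrease with $n$. By \eqref{block}, $\ker\Lambda_{n+1}$ consists of the $X$ with $A_{ij}X\in\ker\Lambda_n$ for all $i,j$. So the chain is constant from its first repetition, which occurs at some $n\le D^2$.
\end{proof}

Let $\cW=(\ker\Lambda_\ell)^\perp\subseteq\cL(\cH)$, and write $\hat X$ for the orthogonal projection of $X$ onto $\cW$. Then $I\in\cW$ and $\Lambda_n(X)=\Lambda_n(\hat X)$. By Lemma \ref{stab}, there are operators $B_{\bi\bj}=B_{i_nj_n}\cdots B_{i_1j_1}$ on $\cW$ with $\widehat{A_{\bi\bj}X}=B_{\bi\bj}\hat X$.

Let $\kappa>0$ be the least singular value of $\Lambda_\ell$ on $\cW$, for the Hilbert--Schmidt norms, and put
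\[
C=D^{5/2}/\kappa .
\]
This constant depends only on $\cG$, and $C\ge1$ because $\kappa\le\sqrt D$. For each $w\in\cW$ there is an operator $O_w$ on $\cK^{\otimes\ell}$ such that $(w|X)=\Tr[O_w\Lambda_\ell(X)]$ for all $X$, and $\|O_w\|_\infty\le\|O_w\|_2\le\|w\|_2/\kappa$.

Define $\Lambda_n^w(X)=\Tr_{\cH}[(I\otimes w^\dagger)\cG_n(X)]$. For any orthonormal basis $\{w_a\}$ of $\cW$, taking blocks and using \eqref{block} gives
\begin{align}
\langle\bi|\Lambda_n^w(X)|\bj\rangle&=(w|B_{\bi\bj}\hat X),\label{entries}\\
\Lambda_{n+m}(X)&=\sum_a\Lambda_n^{w_a}(X)\otimes\Lambda_m(w_a),\label{expand}\\
\Lambda_n^w(X)&=\Tr_{(\ell)}\big[(I\otimes O_w)\Lambda_{n+\ell}(X)\big],\label{read}
\end{align}
where $\Tr_{(\ell)}$ is the trace over the last $\ell$ factors.

\begin{lem}\label{window}
Let $Z_a$ be operators on any space, and put $Z^{(m)}=\sum_aZ_a\otimes\Lambda_m(w_a)$. Then for all $m$,
\[
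\|Z^{(m)}\|_1\le\sqrt D\sum_a\|Z_a\|_1\le C\,\|Z^{(\ell)}\|_1 .
\]
\end{lem}
\begin{proof}
The first inequality follows from $\|\Lambda_m(w_a)\|_1\le\|w_a\|_1\le\sqrt D$. For the second, $Z_a=\Tr_{(\ell)}[(I\otimes O_{w_a})Z^{(\ell)}]$ has trace norm at most $\|Z^{(\ell)}\|_1/\kappa$, and there are at most $D^2$ indices $a$.
\end{proof}

\subsection{Dilation and a lower bound for the fidelity}

Let $V:\cH\to\cK\otimes\cH_E\otimes\cH$ be a Stinespring isometry of $\cG$. Linking $n$ copies of $V$ along $\cH$, as in \cite{CDP,LCKW}, gives a dilation $V_n$ of $\Lambda_n$ with ancilla $\cH_E^{\otimes n}\otimes\cH$.

\begin{thm}\label{lower}
There is $\theta>0$, depending only on $\cG$, such that $F_{n+1}\ge\theta F_n$ for all $n\ge\ell$.
\end{thm}
\begin{proof}
Let $\Theta_n(X)=\Tr_{\cK^{\otimes n}}V_nXV_n^\dagger$, so that $\Theta_{n+m}=(\cI\otimes\Theta_m)\circ\Theta_n$. If $u,v$ purify $\mu,\nu$, then (F1) gives $F_n=\|(\Theta_n\otimes\cI)(|u\rangle\langle v|)\|_1$.

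The kernels of the $\Theta_n$ increase with $n$, and $\ker\Theta_{n+1}$ is the preimage of $\cL(\cH_E)\otimes\ker\Theta_n$ under $\Theta_1$. As in Lemma \ref{stab}, it follows that $\ker\Theta_\ell=\ker\Theta_{\ell+1}$. Hence $\Theta_\ell=\Xi\circ\Theta_{\ell+1}$ for some linear map $\Xi$. Apply both sides to the factor $\cH$ of $(\Theta_{n-\ell}\otimes\cI)(|u\rangle\langle v|)$. This gives $F_n\le\|\Xi\|_\diamond F_{n+1}$, where $\|\Xi\|_\diamond<\infty$ is the completely bounded trace norm.
\end{proof}

\section{Discrimination of quantum channels with memory}

\subsection{The three behaviours of the fidelity}

We first rescale the initial $n$ sites so that the two Choi operators become close whenever the fidelity has almost stopped decreasing.

\begin{lem}\label{balance}
Fix $n$ and $\varepsilon>0$. There are a positive definite $g$ on $\cK^{\otimes n}$ and a number $\tau\in[F_n,F_n+\varepsilon]$ such that, for every $m\ge0$, the operators
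\[
\tilde\rho_m=(g\otimes I)\rho_{n+m}(g\otimes I),\qquad
\tilde\sigma_m=(g^{-1}\otimes I)\sigma_{n+m}(g^{-1}\otimes I)
\]
have trace $\tau$ and fidelity $F_{n+m}$. Moreover, $R_a=g\Lambda_n^{w_a}(\mu)g$ and $S_a=g^{-1}\Lambda_n^{w_a}(\nu)g^{-1}$ satisfy
\begin{equation}\label{close}
\|\tilde\rho_m-\tilde\sigma_m\|_1\le\sqrt D\sum_a\|R_a-S_a\|_1\le2C\sqrt{\tau^2-F_{n+\ell}^2}.
\end{equation}
\end{lem}
\begin{proof}
Choose $Y$ within $\varepsilon$ of the infimum in (F2) for $\rho_n,\sigma_n$. Multiply $Y$ by a positive scalar so that $\Tr\rho_nY=\Tr\sigma_nY^{-1}=:\tau$. This does not increase the sum of the two traces. Put $g=Y^{1/2}$.

The traces of $\tilde\rho_m$ and $\tilde\sigma_m$ do not depend on $m$. The substitution $Y'\mapsto(g\otimes I)Y'(g\otimes I)$ in (F2) shows that $F(\tilde\rho_m,\tilde\sigma_m)=F_{n+m}$. By \eqref{expand},
\[
\tilde\rho_m-\tilde\sigma_m=\sum_a(R_a-S_a)\otimes\Lambda_m(w_a).
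\]
Now \eqref{close} follows from Lemma \ref{window} and from (F3) applied to $\tilde\rho_\ell,\tilde\sigma_\ell$.
\end{proof}

\begin{lem}\label{loj}
For every $n\ge0$, we have $F_n-F_\infty\le C\sqrt{F_n^2-F_{n+\ell}^2}$.
\end{lem}
\begin{proof}
By Lemma \ref{balance} and (F3),
\[
F_n-F_{n+m}\le\tau-F_{n+m}\le\tfrac12\|\tilde\rho_m-\tilde\sigma_m\|_1\le C\sqrt{\tau^2-F_{n+\ell}^2}.
\]
Let $\varepsilon\to0$ and then $m\to\infty$.
\end{proof}

\begin{thm}[Distinguishability of channels with memory]\label{tri}
For any channels $\cM,\cN$ and any initial states $\mu,\nu$, exactly one of the following holds. In the bounds, $n\ge\ell$ and $k=\lfloor n/\ell\rfloor$.
\begin{itemize}
\item[(I)] $F_\ell=0$.
\item[(II)] $F_\ell>0$ and $\ \theta^{\,n-\ell}F_\ell\le F_n\le(1-C^{-2})^{k/2}$.
\item[(III)] $F_\infty>0$ and $\ 0\le F_n-F_\infty\le2C^2/k$.
\end{itemize}
The constants $C$ and $\theta$ do not depend on $\mu,\nu$. The bound in \textup{(III)} is valid in all three cases.
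\end{thm}
\begin{proof}
If $F_\infty=0$, then Lemma \ref{loj} gives $F_{n+\ell}^2\le(1-C^{-2})F_n^2$. Iterating this and using Theorem \ref{lower}, we obtain (I) or (II).

In general, put $e_k=F_{k\ell}-F_\infty$. Lemma \ref{loj} gives $e_k^2\le2C^2(e_k-e_{k+1})$. As long as $e_{k+1}>0$, it follows that
\[
\frac1{e_{k+1}}-\frac1{e_k}\ge\frac{e_k-e_{k+1}}{e_k^2}\ge\frac1{2C^2}.
\]
Thus $e_k\le2C^2/k$, and $F_n-F_\infty\le e_k$ by monotonicity.
\end{proof}

So the discrimination error cannot tend to zero more slowly than exponentially. It cannot tend to zero faster either, unless it is already zero after $D^2$ links.

\begin{rmk}
All three cases occur. Let the input be trivial, let the output and the memory be qubits, and let $\cN$ be given by the isometry
\[
|0\rangle\mapsto|0\rangle_1|0\rangle,\qquad
|1\rangle\mapsto\sqrt\lambda\,|0\rangle_1|1\rangle+\sqrt{1-\lambda}\,|1\rangle_1|0\rangle,\qquad 0\le\lambda<1 .
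\]
Let $\cM$ have the same form with any parameter, and let $\mu=|0\rangle\langle0|$. Then $\rho_n$ is the pure state $|0\cdots0\rangle$, and $F_n^2=\nu_{00}+\lambda^n\nu_{11}$. We are in case (III) if $\nu_{00}>0$. Otherwise we are in case (I) for $\lambda=0$ and in case (II) for $\lambda>0$. Whether $\cM=\cN$ plays no role.
\end{rmk}

\subsection{A criterion for asymptotically perfect discrimination}

For words $\bi,\bj$ of equal length, define a map on $\cL(\cW)$ by
\[
T_{\bi\bj}(\Gamma)=\sum_{\bs}B_{\bs\bi}\,\Gamma\,B_{\bs\bj}^*,
\]
where $\bs$ runs over the words of that length. Then $T_{\bi\bj}=T_{i_nj_n}\cdots T_{i_1j_1}$. Put $\Gamma_0=|\hat\mu)(\hat\nu|$, and let
\[
\cZ=\text{the smallest subspace of $\cL(\cW)$ containing $\Gamma_0$ and invariant under all $T_{ij}$}.
\]
Thus $\cZ$ is spanned by the operators $T_{\bi\bj}(\Gamma_0)$, and $\dim\cZ\le D^4$.

For $t,t'\in\cK^{\otimes n}$, write $T_{t,t'}=\sum_{\bi,\bj}t_{\bi}\overline{t'_{\bj}}\,T_{\bi\bj}$. This map preserves $\cZ$, and it is completely positive when $t=t'$. By \eqref{entries}, for $x,y,w,w'\in\cW$,
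\begin{equation}\label{gram}
\big(w\big|\,T_{t,t'}\big(|x)(y|\big)\,\big|w'\big)=\big\langle\Lambda_n^{w'}(y)\,t'\,\big|\,\Lambda_n^{w}(x)\,t\big\rangle .
\end{equation}
The following lemma replaces the choice of a good observed word in the classical theory.

\begin{lem}\label{select}
Let $\{R_a\}$ and $\{\Delta_b\}$ be finite families of operators on one space, and suppose that $\sum_b\|\Delta_b\|_1<\eta\max_a\|R_a\|_1$. Then there is a vector $t$ with
\[
\sum_a\|R_at\|^2=1,\qquad\sum_b\|\Delta_bt\|^2<\eta^2 .
\]
\end{lem}
\begin{proof}
If there is no such $t$, then $\eta^2\sum_aR_a^\dagger R_a\le\sum_b\Delta_b^\dagger\Delta_b$. Monotonicity and subadditivity of $q$ then give, for every $a$,
\[
\eta\|R_a\|_1=q(\eta^2R_a^\dagger R_a)\le q\Big(\sum_b\Delta_b^\dagger\Delta_b\Big)\le\sum_b\|\Delta_b\|_1 .
\]
This contradicts the hypothesis.
\end{proof}

\begin{thm}\label{crit}
We have $\lim_{n\to\infty}\mathcal F(\cM^{\star n},\cN^{\star n})=0$ if and only if $\cZ$ contains no nonzero positive semidefinite operator.
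\end{thm}
\begin{proof}
Suppose first that $\Gamma\in\cZ$ is nonzero and positive semidefinite. Define linear maps $\pi_n:\cL(\cW)\to\cL(\cK^{\otimes n})$ by
\[
\pi_n\big(|x)(y|\big)=\Lambda_n(y)^\dagger\Lambda_n(x).
\]
These maps are positive, and $\pi_n(\Gamma_0)=\sigma_n\rho_n$. For words $\bi,\bj$ of length $k$, equation \eqref{block} shows that $\pi_n(T_{\bi\bj}\Gamma_0)$ is the block $\langle\bj|\sigma_{k+n}\rho_{k+n}|\bi\rangle$. Hence $q(\pi_n(T_{\bi\bj}\Gamma_0))\le\sqrt{F_{k+n}}\le\sqrt{F_n}$ by \eqref{holder}. Writing $\Gamma$ as a finite sum $\sum_\alpha z_\alpha T_{\bi_\alpha\bj_\alpha}(\Gamma_0)$, we get
\[
q(\pi_n(\Gamma))\le\sqrt{F_n}\,\sum_\alpha|z_\alpha|^{1/2}.
\]
On the other hand, $\Gamma\ge|x)(x|$ for some nonzero $x\in\cW$. So for $n\ge\ell$,
\[
q(\pi_n(\Gamma))\ge q\big(\Lambda_n(x)^\dagger\Lambda_n(x)\big)=\|\Lambda_n(x)\|_1\ge\|\Lambda_\ell(x)\|_1>0 .
\]
Therefore $F_\infty>0$.

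Conversely, suppose that $F_\infty>0$, and fix $\eta>0$. Choose $n$ and $\varepsilon$ with
\[
2C\sqrt{(F_n+\varepsilon)^2-F_\infty^2}<\eta F_\infty .
\]
Apply Lemma \ref{balance} in a basis with $w_1=I/\sqrt D$. Then $R_1=g\rho_ng/\sqrt D$, so $\|R_1\|_1=\tau/\sqrt D\ge F_\infty/\sqrt D$. By \eqref{close}, $\sum_a\|R_a-S_a\|_1<\eta\|R_1\|_1$. Lemma \ref{select} gives $t$ with $\sum_a\|R_at\|^2=1$ and $\sum_a\|(R_a-S_a)t\|^2<\eta^2$. Define
\[
\Gamma=\sum_{a,b}\langle S_bt|R_at\rangle\,|w_a)(w_b|,\qquad
\Gamma'=\sum_{a,b}\langle R_bt|R_at\rangle\,|w_a)(w_b| .
\]
The operator $\Gamma'$ is a transposed Gram matrix of trace one, hence a density operator. The Cauchy--Schwarz inequality gives $\|\Gamma-\Gamma'\|_2<\eta$. In the entries of $\Gamma$ the inner factors $g^{-1}$ and $g$ cancel:
\[
\langle S_bt|R_at\rangle=\big\langle\Lambda_n^{w_b}(\nu)\,g^{-1}t\,\big|\,\Lambda_n^{w_a}(\mu)\,gt\big\rangle .
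\]
By \eqref{gram}, $\Gamma=T_{gt,\,g^{-1}t}(\Gamma_0)\in\cZ$. Since $\eta$ is arbitrary, the closed set $\cZ$ is at distance zero from the compact set of density operators on $\cW$. The two sets therefore meet.
\end{proof}

\begin{rmk}
If both memories are trivial and $\cM\ne\cN$, then $\mu,\nu$ form an orthonormal basis of $\cW$ in which every $B_{ij}$ is diagonal. So $\cZ=\mathbb C\,|\mu)(\nu|$, which contains no nonzero positive semidefinite operator. This recovers \cite[Theorem 3.4]{LCKW}.
\end{rmk}

\section{Deciding distinguishability in polynomial time}

Theorem \ref{crit} is a semidefinite feasibility condition, and exact semidefinite feasibility is not known to be decidable in polynomial time. We now show that it is enough to test at most $D^2$ specific operators for membership in $\cZ$.

Let $\cE=\Tr_{\cK}\circ\,\cG=\sum_iA_{ii}$ be the channel induced on the memory. We recall some standard facts \cite[Chapter 6]{Wolf}. The Ces\`aro means of the powers of $\cE$ converge to a channel $\cE_\infty$. It projects onto the fixed space of $\cE$, which is spanned by the extremal stationary states. For every stationary state $\omega$, the space $\cL(\Supp\omega)$ is invariant under $\cE$, and hence under all $A_{ij}$. If $\omega$ is extremal, then $\cE_\infty(X)=(\Tr X)\,\omega$ on this space. Finally, if $\Pi$ is the support projection of $\omega_*=\cE_\infty(I/D)$, then $\Tr[(I-\Pi)\cE^n(X)]\to0$ for every $X$.

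The maps $\cE$ and $\cE_\infty$ induce on $\cW$ the operator $E=\sum_iB_{ii}$ and the Ces\`aro limit $E_\infty$ of its powers. Call a subspace of $\cW$ \emph{invariant} if all $B_{ij}$ map it into itself. For an extremal stationary state $\omega$, let $\cW_\omega$ be the smallest invariant subspace that contains $\hat\omega$.

\begin{lem}\label{classes}
The space $\cW_\omega$ has no invariant subspace other than $0$ and itself. If $\hat\omega\neq\hat\omega'$, then no nonzero map $\cW_\omega\to\cW_{\omega'}$ commutes with all $B_{ij}$.
\end{lem}
\begin{proof}
Every $x\in\cW_\omega$ equals $\hat X$ for some $X\in\cL(\Supp\omega)$, so $E_\infty x=(\Tr x)\hat\omega$. If $x\ne0$, then $\Tr B_{\bi\bj}x=\langle\bi|\Lambda_\ell(x)|\bj\rangle\ne0$ for some $\bi,\bj$. Hence every invariant subspace that contains $x$ contains $\hat\omega$.

Let $J:\cW_\omega\to\cW_{\omega'}$ be nonzero and commute with all $B_{ij}$. Then $J$ is injective and commutes with $E_\infty$. So $J\hat\omega=z\hat\omega'$ with $z\ne0$, and comparing $JE_\infty x$ with $E_\infty Jx$ gives $\Tr Jx=z\Tr x$. Taking $x=B_{\bi\bj}\hat\omega$, we find $\Tr B_{\bi\bj}\hat\omega'=\Tr B_{\bi\bj}\hat\omega$ for all words. Thus $\Lambda_\ell(\hat\omega')=\Lambda_\ell(\hat\omega)$, and $\hat\omega'=\hat\omega$.
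\end{proof}

The distinct spaces $\cW_\omega$ are therefore irreducible and pairwise non-isomorphic, so their sum is direct. Denote them by $\cW_1,\dots,\cW_p$, with representatives $\omega_1,\dots,\omega_p$, and put
\[
\cW_\rec=\cW_1\oplus\dots\oplus\cW_p .
\]
This is the smallest invariant subspace that contains $\ker(E-I)$.

Regard $\cL(\cW_c)$ as the span of the operators $|x)(y|$ with $x,y\in\cW_c$. The completely positive map $\cT=\sum_iT_{ii}$ has Kraus operators $B_{si}$. Its restriction to $\cL(\cW_c)$ is nonzero, and it is irreducible by Lemma \ref{classes}. By the Perron--Frobenius theorem of Evans and H{\o}egh-Krohn \cite{EHK}, the spectral radius of this restriction is a simple eigenvalue. Its eigenvector $\Gamma_c$ can be chosen positive definite on $\cW_c$, and every positive semidefinite eigenvector in $\cL(\cW_c)$ is a multiple of $\Gamma_c$.

We need two lemmas. The first says that everything outside $\cW_\rec$ dies out, and the second separates the spaces $\cW_c$.

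\begin{lem}\label{transient}
If $w\in\cW$ is orthogonal to $\cW_\rec$, then $\|\Lambda_n^w(X)\|_1\to0$ for every $X\in\cL(\cH)$.
\end{lem}
\begin{proof}
First let $0\le X\le\omega_*$. Identify $Z\in\cL(\cK^{\otimes n})$ with $Z\otimes I$. On the union of these algebras, consider the semi-inner product and the functional
\[
\langle Y,Z\rangle=\Tr[Y^\dagger Z\Lambda_n(\omega_*)],\qquad f(Z)=\Tr[Z\Lambda_n(X)].
\]
Neither depends on $n$ once $n$ is large. By the Cauchy--Schwarz inequality, $|f(Z)|^2\le\langle Z,Z\rangle$. So $f$ is represented by a vector in the Hilbert space completion. Given $\varepsilon>0$, approximate this vector within $\varepsilon$ by some $Y\in\cL(\cK^{\otimes k})$. Then $|f(Z)-\langle Y,Z\rangle|\le\varepsilon\|Z\|_\infty$ for all $Z$, that is,
\[
\|\Lambda_n(X)-\Lambda_n(\omega_*)(Y^\dagger\otimes I)\|_1\le\varepsilon\qquad(n\ge k).
\]
Since $\hat\omega_*\in\cW_\rec$, equation \eqref{entries} gives $\Lambda_n^w(\omega_*)=0$. By \eqref{read}, $\|\Lambda_n^w(X)\|_1\le\varepsilon\|O_w\|_\infty$ for all $n\ge k$. By linearity, the lemma holds for all $X\in\cL(\Supp\omega_*)$.

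Now let $X$ be any state. The memory marginal of $\cG_k(X)$ is $\cE^k(X)$, so
\[
\delta_k=\|\cG_k(X)-(I\otimes\Pi)\cG_k(X)(I\otimes\Pi)\|_1\longrightarrow0 .
\]
We have $\Lambda^w_{k+n}(X)=(\cI\otimes\Lambda_n^w)\cG_k(X)$, and $\cI\otimes\Lambda_n^w$ increases trace norms by at most the factor $\|w\|_\infty$. For fixed $k$, the compressed operator is a finite sum of products whose second factors lie in $\cL(\Supp\omega_*)$. The first part of the proof applies to each of them. Hence $\limsup_n\|\Lambda_n^w(X)\|_1\le\|w\|_\infty\delta_k$ for every $k$.
\end{proof}

\begin{lem}\label{separate}
For each $c$ there are projections $Q_n$ on $\cK^{\otimes n}$ such that, for all $w\in\cW$,
\[
\|\Lambda_n^w(x)(I-Q_n)\|_1\to0\ \ (x\in\cW_c),\qquad
\|\Lambda_n^w(x)Q_n\|_1\to0\ \ (x\in\cW_{c'},\ c'\ne c).
\]
\end{lem}
\begin{proof}
If $p=1$, take $Q_n=I$. Otherwise apply Theorem \ref{crit} with two initial states: $\omega_c$, and the average of the other $\omega_{c'}$. The corresponding space $\cZ$ lies in the span of the $|x)(y|$ with $x\in\cW_c$ and $y\in\bigoplus_{c'\ne c}\cW_{c'}$. A Hermitian operator in this span has its range in both subspaces, so it is zero. Hence the fidelity tends to zero. By (F3), there are projections $Q_n$ with $\Tr[(I-Q_n)\Lambda_n(\omega_c)]\to0$ and $\Tr[Q_n\Lambda_n(\omega_{c'})]\to0$ for all $c'\ne c$.

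If $0\le X\le\omega_{c'}$, then the Cauchy--Schwarz inequality gives
\[
\|\Lambda_{n+\ell}(X)(Q_n\otimes I)\|_1\le\big(\Tr[Q_n\Lambda_n(\omega_{c'})]\big)^{1/2}\longrightarrow0 .
\]
By \eqref{read}, $\|\Lambda_n^w(X)Q_n\|_1\to0$. Such $X$ span $\cL(\Supp\omega_{c'})$, whose projection onto $\cW$ contains $\cW_{c'}$. This proves the second assertion. The first is proved in the same way with $I-Q_n$ and $\omega_c$.
\end{proof}

\begin{thm}\label{perron}
We have $F_\infty>0$ if and only if $\Gamma_c\in\cZ$ for some $c\in\{1,\dots,p\}$.
\end{thm}
\begin{proof}
If $\Gamma_c\in\cZ$, then $F_\infty>0$ by Theorem \ref{crit}. Conversely, let $F_\infty>0$. By the same theorem, $\cZ$ contains a nonzero operator $\Gamma=\sum_\alpha|x_\alpha)(x_\alpha|$. For every $t\in\cK^{\otimes n}$, the operator $T_{t,t}(\Gamma)\in\cZ$ is positive semidefinite, and \eqref{gram} gives
\begin{equation}\label{diag}
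(w|T_{t,t}(\Gamma)|w)=\sum_\alpha\|\Lambda_n^w(x_\alpha)t\|^2 .
\end{equation}
Also, by \eqref{expand} and Lemma \ref{window}, every nonzero $x\in\cW$ satisfies
\begin{equation}\label{floor}
\sqrt D\sum_a\|\Lambda_n^{w_a}(x)\|_1\ge\|\Lambda_{n+\ell}(x)\|_1\ge\|\Lambda_\ell(x)\|_1>0\qquad\text{for all }n .
\end{equation}

\emph{Step 1: reduction to $\cW_\rec$.} Let $\{w_a\}$ extend an orthonormal basis of $\cW_\rec$. In Lemma \ref{select}, take all the operators $\Lambda_n^{w_a}(x_\alpha)$ as the first family, and those with $w_a\perp\cW_\rec$ as the second. By \eqref{floor} and Lemma \ref{transient}, its hypothesis holds for any given $\eta>0$ once $n$ is large. By \eqref{diag}, the resulting $T_{t,t}(\Gamma)$ is a density operator in $\cZ$ with weight less than $\eta^2$ on $\cW_\rec^\perp$. A limit point as $\eta\to0$ is a density operator in $\cZ$ supported on $\cW_\rec$. We may therefore assume that all $x_\alpha$ lie in $\cW_\rec$.

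\emph{Step 2: reduction to one $\cW_c$.} Write $x_\alpha=\sum_cx_{\alpha,c}$ with $x_{\alpha,c}\in\cW_c$, and fix $c$ such that some $x_{\alpha,c}$ is nonzero. Lemma \ref{separate} gives
\[
\|\Lambda_n^w(x_\alpha)Q_n-\Lambda_n^w(x_{\alpha,c})\|_1\to0\qquad(w\in\cW).
\]
Let $\{w_a\}$ now extend an orthonormal basis of $\cW_c$. Take all the operators $\Lambda_n^{w_a}(x_\alpha)Q_n$ as the first family, and those with $w_a\perp\cW_c$ as the second. The largest trace norm in the first family stays away from zero, by \eqref{floor}. The second family tends to zero, because $\Lambda_n^w(x_{\alpha,c})=0$ when $w\perp\cW_c$. Apply Lemma \ref{select}, and use \eqref{diag} with the vector $Q_nt$. As in Step 1, we obtain a density operator in $\cZ\cap\cL(\cW_c)$.

\emph{Step 3: the eigenvector.} The density operators in $\cZ\cap\cL(\cW_c)$ form a nonempty compact convex set. None of them is annihilated by $\cT$, since no nonzero vector of $\cW$ is annihilated by all $B_{ij}$. Thus $\Gamma\mapsto\cT(\Gamma)/\Tr\cT(\Gamma)$ maps this set continuously into itself. By Brouwer's theorem it has a fixed point. This is a positive semidefinite eigenvector of $\cT$, hence a multiple of $\Gamma_c$.
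\end{proof}

\begin{thm}\label{alg}
Suppose that the Choi operators of $\cM,\cN$ and the states $\mu,\nu$ are given as matrices over $\mathbb Q(\sqrt{-1})$. A deterministic polynomial-time algorithm decides which case of Theorem \ref{tri} holds, and computes an upper bound for $C$. In addition, $F_\infty$ is computable to any prescribed accuracy.
\end{thm}
\begin{proof}
We work over $\Bbbk=\mathbb Q(\sqrt{-1})$. The smallest subspace that contains given vectors and is invariant under given matrices can be found in polynomial time \cite{Tze}. One applies the matrices to the vectors found so far, and keeps a result when it raises the dimension. Each kept vector involves a number of matrix factors bounded by the dimension, so it has polynomial bit size.

The space $\cW$ is generated in this way from $I$ by the $A_{ij}^*$. We can thus compute $\cW$, its orthogonal projection, the maps $B_{ij}$ and $T_{ij}$, and then $\cZ$ and $\cW_\rec$. By \eqref{entries}, $\Tr\sigma_\ell\rho_\ell=(I|\cT^\ell(\Gamma_0)|I)$. Case (I) holds exactly when this number is zero.

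To recognize case (III) we use Theorem \ref{perron}. By Lemma \ref{classes} and Schur's lemma, the operators on $\cW_\rec$ that commute with all $B_{ij}$ are exactly those that are scalar on each $\cW_c$. Solving a linear system gives a basis $J_1,\dots,J_p$ of them. The operator $J(z)=\sum_az^aJ_a$ acts on the spaces $\cW_c$ by $p$ distinct polynomials in $z$ of degree at most $p$. So for some integer $1\le z\le p^3$ it has $p$ distinct eigenvalues, which we detect from the degree of its minimal polynomial. Its eigenspaces are then the $\cW_c$.

Treat the eigenvalues $\xi$ of $J(z)$ one at a time. The space $\cW_c$ is defined over $\Bbbk(\xi)$, and $\cL(\cW_c)$ over $\Bbbk(\xi,\bar\xi)$. Let $\lambda$ be the largest real eigenvalue of $\cT$ on $\cL(\cW_c)$. Compute its eigenvector, which is a multiple of $\Gamma_c$, and test whether it lies in $\cZ$. All of this is root isolation and linear algebra in $\Bbbk(\xi,\bar\xi,\lambda)$. This field is obtained by adjoining a bounded number of algebraic numbers of polynomial degree and bit size, so these operations take polynomial time \cite{Len,Lov}.

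Finally, $\kappa^2$ is the least nonzero eigenvalue of $\Lambda_\ell^*\Lambda_\ell$. This matrix is computed by the recursion
\[
\Lambda_0^*\Lambda_0=|I)(I|,\qquad\Lambda_{n+1}^*\Lambda_{n+1}=\sum_{i,j}A_{ij}^*\,\Lambda_n^*\Lambda_n\,A_{ij}.
\]
We thus obtain a rational upper bound for $C$. By Theorem \ref{tri}, $F_n$ is within $\varepsilon$ of $F_\infty$ once $\lfloor n/\ell\rfloor\ge2C^2/\varepsilon$, and each $F_n$ is computable.
\end{proof}

\begin{rmk}
A hidden Markov chain is a channel with trivial input that dephases its memory and has diagonal outputs. Theorems \ref{tri} and \ref{alg} therefore contain the polynomial-time test for distance one of \cite{CK} and the exponential decay of the error in \cite{KS}. The approximation of $F_\infty$ in Theorem \ref{alg} is not claimed to be efficient.
\end{rmk}

\section{Discrimination by adaptive testers}\label{testers}

The Choi operator corresponds to probing every use with a fresh maximally entangled state. More generally, a \emph{stationary tester} consists of an initial state on a space $\cH_T$ and two fixed channels
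\[
\cL(\cH_T)\to\cL(\cH_0\otimes\cH_{T'}),\qquad\cL(\cH_1\otimes\cH_{T'})\to\cL(\cK\otimes\cH_T),
\]
applied before and after each use. The quantum records $\cK$ are stored and measured jointly at the end. Similar testers with a classical record appear in \cite{ZB}.

Linking such a tester to $\cM$ and $\cN$ gives a channel of the same form as $\cG$, with memory $\cH\otimes\cH_T$. Theorems \ref{tri}, \ref{crit}, \ref{perron} and \ref{alg} therefore apply to the fidelity of its records.

An \emph{unrestricted} tester may use any finite memory and a different channel in each round. Let $F_n^{\mathrm{ad}}$ be the infimum, over such testers with $n$ rounds, of the fidelity between the two final states.

\begin{thm}
Let $\cM,\cN,\mu,\nu$ be given as in Theorem \ref{alg}.
\begin{itemize}
\item[(a)] Given $k$, it is decidable whether some stationary tester with $\cH_T,\cH_{T'},\cK$ of dimension at most $k$ drives the fidelity to zero.
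\item[(b)] It is undecidable whether $F_n^{\mathrm{ad}}\to0$, even for classical channels.
\end{itemize}
\end{thm}
\begin{proof}
(a) The testers of given dimensions form a semialgebraic set. The spaces $\cW$ and $\cZ$ are spanned by words of bounded length, and the orthogonal projection onto the span of given vectors is first-order definable. By Theorem \ref{crit}, the question is a first-order sentence over the reals. It is decidable by Tarski's theorem \cite{Tar}.

(b) This is a translation of a theorem of Gimbert and Oualhadj \cite{GO}. For a probabilistic automaton with rational transition probabilities, let $v$ be the supremum of the acceptance probabilities of all words. They proved that it is undecidable whether $v=1$.

For $b\in\{0,1\}$, define a classical channel whose memory holds the state of the automaton. On an input letter, it makes the corresponding transition and outputs a blank. On an extra input symbol $\#$, it outputs $b$ if the state is accepting and a blank otherwise. It then enters a dead state, in which all outputs are blank. Let $\cM$ and $\cN$ be the two channels.

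Before the first $\#$, the outputs carry no information about the hidden run. So any tester sees the bit $b$ with probability at most $v$. On the complementary event its unnormalized final state is the same for both values of $b$, which gives $F_n^{\mathrm{ad}}\ge1-v$. Entering a word followed by $\#$ gives fidelity one minus its acceptance probability. Hence $\lim_nF_n^{\mathrm{ad}}=1-v$.
\end{proof}

\section{Conclusion}

We have determined when self-linking separates two quantum channels whose link carries a finite-dimensional memory. The fidelity vanishes after $D^2$ links, decays exponentially, or converges to a positive computable limit. The last case occurs exactly when the space $\cZ$ contains a nonzero positive semidefinite operator, and this can be tested in polynomial time. The same holds for every stationary tester with finite memory, while no algorithm exists for unrestricted testers. We have not determined the exact exponent in case (II), nor whether the rate $1/n$ in case (III) is optimal.

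\end{document}
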